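\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}

\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Oriented 12-manifolds and 3 fixed points]{Circle actions on oriented 12-manifolds: excluding 3 fixed points by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a circle action on a compact oriented manifold of dimension 12. Jang proved that it cannot have exactly three fixed points if its isotropy submanifolds are orientable, and Wiemeler removed this assumption. We give a simpler proof, also without the assumption. It uses neither the signature nor the weights at the fixed points. By Wu's formulas the Pontryagin number $p_1p_2$ would be odd. Four equivariant cohomology classes would then be linearly independent on the fixed point set, which is impossible for a set of three points.
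\end{abstract}

\maketitle

\section{Introduction}

A basic problem on circle actions is to decide how many fixed points can occur in a given dimension. In what follows, manifolds and actions are smooth, and manifolds have empty boundary. Spheres show that two fixed points occur in every even dimension. Three fixed points occur on the projective planes $\mathbb{CP}^2$, $\mathbb{HP}^2$, and $\mathbb{OP}^2$, of dimensions 4, 8, and 16. On a compact oriented manifold, three fixed points make the Euler number odd, and so force the dimension to be divisible by 4. This leads to the following question.

\begin{que}\cite{J}
Can a compact oriented $S^1$-manifold of dimension 12 have exactly 3 fixed points?
\end{que}

Jang \cite{J} showed that the answer is no when all isotropy submanifolds are orientable, and Wiemeler \cite{W} showed that it is no in general. Our aim is a simpler proof of the general statement.

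\begin{theorem}\label{main}
No circle action on a compact oriented manifold of dimension 12 has exactly 3 fixed points.
\end{theorem}

Let us recall the earlier proofs. Jang encodes the weights at the fixed points in a multigraph. He then derives incompatible relations among them from the Atiyah--Singer index theorem, the Atiyah--Bott--Berline--Vergne (ABBV) formula, and the normal bundle of an isotropy submanifold.

Wiemeler's proof is the simplest one we know of, and it excludes many other dimensions as well. In dimension 12 it has four steps.
\begin{enumerate}
\item By the ABBV formula and a Vandermonde determinant, the first equivariant Pontryagin class takes the same value at the three fixed points.
\item By the ABBV formula again, $p_1^3[M]=p_1p_2[M]=0$.
\item By the fixed point formula for the signature and a third use of the ABBV formula, $\mathrm{sign}(M)=\pm1$.
\item By the Hirzebruch signature theorem, $62\,p_3[M]=\pm 945$, which is absurd.
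\end{enumerate}
Dong and Wang \cite{DW} build on both papers, and on the $\hat A$-genus, to treat the remaining dimensions above 16.

\subsection{Idea of proof of Theorem \ref{main}}

Our proof has two steps, each a few lines long.
\begin{enumerate}
\item The number $p_1p_2[M]$ has the same parity as the Euler number (Lemma \ref{parity}).
\item If $p_1p_2[M]\neq0$, then equivariant versions of the four classes $1$, $p_1$, $p_2$, $p_1p_2$ are linearly independent as functions on the fixed point set. So this set has at least four points (Lemma \ref{count}).
\end{enumerate}

The signature does not appear, so we need neither Hirzebruch's theorem nor the fixed point formula for the signature. In their place we use Wu's formulas, which require no index theory or cobordism theory. We do not need the ABBV formula either, and we never introduce weights, signs of fixed points, or isotropy submanifolds. Of localization we use only the qualitative fact that a class vanishing on the fixed point set is torsion.

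The statements of the two steps are not new. The first also follows by reducing Hirzebruch's formula modulo 2. We prove it by a classical calculation of Wu classes, which works because 6 is not a power of 2, as in Adem's argument on the Hopf invariant \cite{A}. For three fixed points, the second is a case of \cite[Lemma 3.1]{W}. Earlier bounds on the number of fixed points from non-zero characteristic numbers are due to Li and Liu \cite{L,LL}, and comparing the rank of equivariant cohomology with the fixed point set goes back to Borel \cite{B}. Our contribution is to prove the second step by one dimension count, and to combine it with Wu's formulas so that the signature drops out. No result of \cite{DW,J,L,LL,W} is used.

\subsection{Organization}

Section \ref{background} states the textbook facts that we use. Section \ref{pontryagin} contains the two lemmas, and Section \ref{nonexistence} deduces Theorem \ref{main}. Section \ref{higher}, which is not needed for Theorem \ref{main}, extends the argument to all dimensions $8m+4\geq12$.

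\section{Background}\label{background}

In this section $M$ is a compact oriented manifold of dimension $d$. We write $w_i\in H^i(M;\Z_2)$ for its Stiefel--Whitney classes, $p_i\in H^{4i}(M;\Z)$ for its Pontryagin classes, and $\chi(M)$ for its Euler number. The class $p_i$ reduces modulo 2 to $w_{2i}^2$, and $\chi(M)$ reduces to $w_d[M]$; see \cite[Problem 15-A and Corollary 11.12]{MS}.

The \textbf{Wu class} $v_i\in H^i(M;\Z_2)$ is defined by $v_iy=\Sq^iy$ for all $y\in H^{d-i}(M;\Z_2)$. In particular, $v_0=1$, and $v_i=0$ for $i>d/2$.

\begin{theorem}[Wu's formulas]\label{wu}\cite[Theorem 11.14 and Problem 8-A]{MS}
\begin{enumerate}
\item $w_j=\sum_{i=0}^j\Sq^{j-i}v_i$ for all $j$.
\item $\Sq^iw_j=\sum_{l=0}^i\binom{j-i+l-1}{l}w_{i-l}w_{j+l}$ for $0\leq i<j$. In particular, $\Sq^2w_4=w_2w_4+w_6$.
\end{enumerate}
\end{theorem}

As $M$ is oriented, $v_1=w_1=0$, so $\Sq^1$ vanishes on $H^{d-1}(M;\Z_2)$. Since $\Sq^{2i+1}=\Sq^1\Sq^{2i}$, all Wu classes of odd degree vanish.

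Now suppose that $S^1$ acts on $M$, with fixed point set $M^{S^1}$. The next fact is the Poincar\'e--Hopf theorem for the vector field generating the action.

\begin{theorem}\label{euler}\cite{K}
If $M^{S^1}$ is finite, then it has exactly $\chi(M)$ points.
\end{theorem}

We use \textbf{equivariant cohomology} with rational coefficients, $H^*_{S^1}(M)=H^*(M\times_{S^1}S^\infty;\Q)$. It is an algebra over $H^*_{S^1}(\mathrm{point})=\Q[x]$, where $\deg x=2$. Integration over the fiber of $M\times_{S^1}S^\infty\to\mathbb{CP}^\infty$ is a $\Q[x]$-linear map
\[
\int_M\colon H^*_{S^1}(M)\to\Q[x].
\]
It is zero in degrees below $d$. In degree $d$, it restricts a class to the fiber $M$ and evaluates it on $[M]$. The \textbf{equivariant Pontryagin class} $P_i\in H^{4i}_{S^1}(M)$ is the $i$-th rational Pontryagin class of the bundle $TM\times_{S^1}S^\infty$. Its restriction to the fiber is $p_i$.

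\begin{theorem}[Borel localization theorem]\label{borel}\cite{B}, \cite[Section 3]{AB}
If $\alpha\in H^*_{S^1}(M)$ restricts to zero on $M^{S^1}$, then $x^r\alpha=0$ for some $r\geq0$.
\end{theorem}

For such an $\alpha$ and any $\beta\in H^*_{S^1}(M)$, we have $x^r\int_M\alpha\beta=0$ in $\Q[x]$, and hence $\int_M\alpha\beta=0$.

\section{Pontryagin classes}\label{pontryagin}

Here we prove two lemmas on the number $p_1p_2[M]$. The first involves no group action.

\begin{lem}\label{parity}
Every compact oriented 12-manifold $M$ satisfies
\[
p_1p_2[M]\equiv\chi(M)\pmod 2.
\]
\end{lem}

\begin{proof}
The total Wu class is $1+v_2+v_4+v_6$, so Theorem \ref{wu}(1) gives
\[
w_2=v_2,\quad w_3=\Sq^1v_2,\quad w_4=v_4+v_2^2,\quad w_6=v_6+\Sq^2v_4,\quad w_{12}=v_6^2.
\]
We have $\Sq^2w_4=w_2w_4+w_6$, and $\Sq^2(w_2^2)=(\Sq^1w_2)^2=w_3^2$ by the Cartan formula. Therefore
\[
v_6=w_6+\Sq^2(w_4+w_2^2)=w_2w_4+w_3^2.
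\]
Since $\Sq^1w_3=\Sq^1\Sq^1w_2=0$ and $\Sq^1$ vanishes on $H^{11}(M;\Z_2)$, we have $w_3^4=\Sq^1(w_2w_3^3)=0$. Thus $w_{12}=v_6^2=w_2^2w_4^2$, which is the reduction of $p_1p_2$. Evaluating on $[M]$ gives the lemma.
\end{proof}

The second lemma is the dimension count.

\begin{lem}\label{count}
If $M$ is a compact oriented 12-manifold with $p_1p_2[M]\neq0$, then every circle action on $M$ has at least 4 fixed points.
\end{lem}

\begin{proof}
Put $N=p_1p_2[M]=\int_MP_1P_2$, and suppose that there are at most 3 fixed points. Each contributes one copy of $\Q x^6$ to $H^{12}_{S^1}(M^{S^1})$, so this vector space has dimension at most 3. Hence there are $a_0,a_1,a_2,a_3\in\Q$, not all zero, such that
\[
\alpha=a_3P_1P_2+a_2x^2P_2+a_1x^4P_1+a_0x^6
\]
restricts to zero on $M^{S^1}$. By Theorem \ref{borel}, $\int_M\alpha\beta=0$ for every $\beta$. The classes $1$, $P_1$, $P_1^2$, and $P_2$ have degree less than 12, so they integrate to zero. Taking $\beta=1$, $P_1$, $P_2$, $P_1P_2$ in this order, and dropping each coefficient once it is known to vanish, we obtain
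\[
a_3N=0,\qquad a_2Nx^2=0,\qquad a_1Nx^4=0,\qquad a_0Nx^6=0.
\]
So all $a_i$ are zero, a contradiction.
\end{proof}

\section{Non-existence: 3 fixed points in dimension 12}\label{nonexistence}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Suppose that a circle action on a compact oriented 12-manifold $M$ has exactly 3 fixed points. Then $\chi(M)=3$ by Theorem \ref{euler}. By Lemma \ref{parity}, $p_1p_2[M]$ is odd and hence non-zero. By Lemma \ref{count}, there are at least 4 fixed points, a contradiction.
\end{proof}

\section{Odd numbers of fixed points in dimension $8m+4$}\label{higher}

The same two steps recover Wiemeler's theorem \cite{W} in the dimensions $8m+4\geq12$, where his proof uses the 2-adic valuation of a coefficient of the $L$-polynomial.

\begin{pro}
Let $m\geq1$. If a circle action on a compact oriented manifold $M$ of dimension $8m+4$ has an odd number of fixed points, then it has at least 5.
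\end{pro}

\begin{proof}
Let $D\subset H^*(M;\Z_2)$ be the span of all products of two or more Stiefel--Whitney classes of positive degree, and write $\equiv$ for equality modulo $D$. By Theorem \ref{wu}(2) and the Cartan formula, the Steenrod squares preserve $D$, and $\Sq^iw_j\equiv\binom{j-1}{i}w_{i+j}$ for all $i\geq0$ and $j\geq1$.

We claim that, for $j\geq1$, we have $v_j\equiv w_j$ if $j$ is a power of 2, and $v_j\equiv0$ otherwise. By Theorem \ref{wu}(1) and induction on $j$,
\[
v_j\equiv w_j+\sum_{2^r<j}\binom{2^r-1}{j-2^r}w_j.
\]
A binomial coefficient in this sum is odd exactly when $2^r<j<2^{r+1}$. There is no such $r$ if $j$ is a power of 2, and exactly one otherwise. This proves the claim.

Since $n=4m+2$ is not a power of 2, we have $v_n\in D$. Also $v_n^2[M]=w_{2n}[M]\neq0$, because $\chi(M)$ is odd. Squaring is additive, so $\mu^2[M]\neq0$ for some product $\mu$ of two or more Stiefel--Whitney classes of positive degree. No factor of $\mu$ has odd degree. Indeed, $w_{2j+1}=\Sq^1w_{2j}$ because $w_1=0$, so $\mu=w_{2j+1}y$ would give $\mu^2=\Sq^1(w_{2j}w_{2j+1}y^2)=0$.

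Hence $\mu^2$ is the reduction of a product $u_1u_2$ of two monomials of positive degree in the Pontryagin classes, and $u_1u_2[M]\neq0$. Their degrees are multiples of 4 with sum $8m+4$, so we may assume $\deg u_1<\deg u_2$. Let $U_1$ and $U_2$ be the same monomials in the $P_i$. Then $1$, $U_1$, $U_1^2$, and $U_2$ have degree less than $\dim M$. The proof of Lemma \ref{count} therefore applies with $U_1,U_2$ in place of $P_1,P_2$, the powers of $x$ being chosen so that $\alpha$ has degree $\dim M$. So there are at least 4 fixed points, and by parity at least 5.
\end{proof}

\begin{rem}
The bound in Lemma \ref{count} is attained by $\mathbb{HP}^3$, which has $p_1p_2[\mathbb{HP}^3]=\pm48$ and carries linear circle actions with 4 fixed points. Jang \cite{J} also asks whether exactly 5 fixed points can occur in dimension 12. Our argument does not decide this.
\end{rem}

\end{document}
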